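\documentclass[pra,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Force balance and the loss of Bose-Einstein condensation\\ in two-dimensional trapped dipolar assemblies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ground state of $N$ dipolar bosons in a two-dimensional harmonic trap of strength $\Gamma$ is studied analytically. It is proved that the largest eigenvalue $N_0$ of the one-body density matrix satisfies $N_0\le 1+CN\exp(-c\,\Gamma^{1/10}N^{3/80})$ and $N_0\le C(1+1/\Gamma)$, for all $N$ and $\Gamma$, with universal constants. Hence, in any fixed trap, however weak, no orbital retains more than one particle as $N\to\infty$. If instead the central inter-particle distance $r_s$ is held fixed, the limiting condensate fraction is at most of order $r_s^5$, and the part of it found near the center is exponentially small in $r_s^{-1/2}$. Neither crystalline order nor a local density approximation is assumed.
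\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Bose-Einstein condensation (BEC) is the macroscopic occupation of one eigenfunction of the one-body density matrix \cite{PO}. Weak repulsion depletes the condensate only slightly. For dilute bosons in three dimensions, its survival is a theorem in the Gross-Pitaevskii limit \cite{LSSY}, and a proof for hard spheres in the thermodynamic limit has recently appeared \cite{OAIbec}.

Strong repulsion is expected to have the opposite effect. Penrose and Onsager argued that a solid should have no condensate, because a particle removed from it can only be put back where it was \cite{PO}. This picture is supported by the study of trial wave functions \cite{Schwartz} and by path integral arguments \cite{PS}. Turning it into a statement about the exact ground state of a continuum Hamiltonian seems to require knowing that this state is a crystal, which is itself a hard problem. Rigorous bounds on the condensate are available for lattice bosons \cite{ALSSY,Tennie}, where the sites are given in advance, and for impenetrable bosons in one dimension \cite{Lenard,Forrester}.

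Bosons moving in a plane, with dipole moments perpendicular to it, offer a simple setting for this question. They repel as $1/r^3$, and simulations of the uniform system show a transition from a superfluid to a triangular crystal at high density \cite{Buchler,Astra,Mora,Moroni}. The classical optimality of the triangular lattice at uniform density has now been established \cite{OAItri}. That result does not describe a trap, in which the density varies from the center to the edge.

The trapped system was simulated by Jain, Cinti and Boninsegni \cite{Jain}, with up to $N=1000$ particles. They found that a crystal forms first at the center. For $20\le N\le 200$ they also found that $N_0/N-1/N$, where $N_0$ is the condensate number, drops to zero within statistical errors at about the bulk freezing density. Other simulations have dealt with mesoscopic clusters \cite{Golomedov,Boninsegni} and tilted dipoles \cite{Ruggeri}, and the fragmentation of a few strongly repelling bosons has been analyzed in one dimension \cite{Koscik,Bera}. These works leave open what happens for large $N$. The issue is not merely one of size, as the outer part of a large cloud is much more dilute than its center, and could support a condensate of its own.

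In this paper we obtain bounds on $N_0$ that hold for every particle number and every dimensionless trap strength $\Gamma$. Our first aim is to prove the disappearance of BEC, and to identify a parameter that controls it uniformly in $N$. We show that
\begin{equation}\label{intro}
N_0\le 1+CN\,e^{-c\,\Gamma^{1/10}N^{3/80}},\qquad N_0\le C\,(1+1/\Gamma),
\end{equation}
where $C,c>0$ are universal. The exponent is set by the inter-particle distance at the {\it edge} of the cloud. Our second aim is to show that a condensate, when one exists, is excluded from a dense center. We are not aware of any earlier rigorous proof of the loss of BEC in this model.

The argument replaces crystalline order by a weaker property, which can be proved. Where the system is dense, the force on each particle nearly vanishes. A particle that is removed therefore leaves its neighbor out of balance, and the balance can be restored only by returning it close to its original position.

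Section \ref{sec:model} defines the model and develops two variational tools. Section \ref{sec:structure} applies them to the local structure of the ground state, and Section \ref{sec:bec} derives a bound on the one-body density matrix. The main theorem is stated and proved in Section \ref{sec:phase}, and its scope is discussed in Section \ref{sec:concl}.

\section{Model and methodology}\label{sec:model}

We use the units of Ref.~\cite{Jain}. For particles of mass $m$ with pair potential $D/r^3$, lengths are measured in $r_\circ=mD/\hbar^2$ and energies in $\hbar^2/mr_\circ^2$. The Hamiltonian is
\begin{equation}\label{H}
\hat H=-\frac12\sum_{i=1}^N\nabla_i^2+V(X),\qquad
V(X)=\sum_i W(x_i)+\sum_{i<j}\frac1{r_{ij}^3},\qquad W(x)=\Gamma|x|^2,
\end{equation}
with $X=(x_1,\dots,x_N)$, $x_i\in\mathbb R^2$ and $r_{ij}=|x_i-x_j|$. It is defined through its quadratic form $\mathcal E$. The minimizer of $\mathcal E$ over {\it all} normalized functions is unique up to a phase and can be taken nonnegative \cite{RS}. It is therefore symmetric, and is the bosonic ground state $\Psi$, of energy $E$. Consequently, $\mathcal E[\Phi]\ge E\|\Phi\|^2$ holds for trial functions of any symmetry. We write $P$ and $\langle\cdots\rangle$ for probabilities and averages with respect to $\Psi^2$.

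The one-body density matrix is
\begin{equation}
\gamma(x,y)=N\int dY\,\Psi(x,Y)\Psi(y,Y),
\end{equation}
where $Y$ stands for the other $N-1$ positions. Its largest eigenvalue is $N_0$, with normalized eigenfunction $\phi_0$. The condensate fraction is $N_0/N$, and the local condensate density is $\rho_c(x)=N_0|\phi_0(x)|^2$.

Two lengths will appear in the results,
\begin{equation}\label{lengths}
r_*=(N\Gamma)^{-1/5},\qquad r_e=N^{1/8}r_*=N^{-3/40}\,\Gamma^{-1/5}.
\end{equation}
Their meaning follows from a rough estimate, which plays no part in the proofs. A classical cloud of spacing $r$ has radius $R\sim\sqrt N r$, and equating $\Gamma R^2$ with $r^{-3}$ gives $r\sim r_*$. At its edge, the trap force $\Gamma R$ is opposed by a dipolar force of order $r^{-4}$, which gives $r\sim r_e$. We also define the central disk
\begin{equation}\label{core}
S=\{x:W(x)\le\Lambda/8\},\qquad \Lambda=(N\Gamma/18)^{3/5},
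\end{equation}
whose radius is approximately $0.15\sqrt N r_*$.

The local energy scale is measured by the interaction energy of one particle,
\begin{equation}
u_i=\sum_{j\ne i}r_{ij}^{-3}.
\end{equation}
Given an energy $\nu$, we set $\ell=\nu^{-1/3}$. If $u_i\le\nu$, then no other particle is closer to $x_i$ than $\ell$, and at most $\nu r^3$ others lie within distance $r$ of it. By comparing areas, a disk of radius $R$ contains at most $(1+2R/\ell)^2$ particles with $u_i\le\nu$. Furthermore, $\sum_j r_{ij}^{-q}\le u_i^{q/3}$ for $q\ge3$, so that
\begin{equation}\label{deriv}
|\nabla_iV-\nabla W(x_i)|\le3u_i^{4/3},\qquad
|\nabla u_i|\le6u_i^{4/3},\qquad
|\nabla(e\cdot\nabla_iV)|\le2\Gamma+24u_i^{5/3}.
\end{equation}
Here $e$ is any unit vector in the plane, and $\nabla$, acting on a function of $X$, is the gradient in all $2N$ coordinates. None of these bounds involves $N$.

We fix a number $\Theta\ge1$, and call $\nu$ {\it admissible} if
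\begin{equation}\label{adm}
\nu\ge1,\qquad \Gamma\le\Theta\,\nu^{5/3}.
\end{equation}
We shall take $\Theta=1$, except in one step of Section \ref{sec:phase}. Constants may depend on $\Theta$, but never on $N$, $\Gamma$ or $\nu$. The symbol $\eps_\nu$ denotes a quantity $C\exp(-c\nu^{1/6})$, where $C,c>0$ may change from one occurrence to the next. With this convention, for $\nu\ge1$ and fixed $q$,
\begin{equation}\label{absorb}
\eps_\nu^{1/2}\le\eps_\nu,\qquad \sum_{k\ge0}(2^k\nu)^q\,\eps_{2^k\nu}\le\eps_\nu .
\end{equation}

For a real, bounded Lipschitz function $f(X)$, testing the Schr\"odinger equation against $f^2\Psi$ gives the standard identity
\begin{equation}\label{ims}
\mathcal E[f\Psi]-E\langle f^2\rangle=\tfrac12\langle|\nabla f|^2\rangle .
\end{equation}
We say that a set $\Omega$ of configurations has {\it gain} $a>0$ if
\begin{equation}\label{gain}
a\,\langle f^2\rangle\le\tfrac12\langle|\nabla f|^2\rangle
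\end{equation}
for every such $f$ that vanishes outside $\Omega$. For instance, $\{V\ge E+a\}$ has gain $a$, by (\ref{ims}). Sets with a large gain are improbable. The following is a form of Agmon's estimate \cite{Agmon}.

\begin{lemma}\label{lem:agmon}
Let $g(X)$ be locally Lipschitz away from coincidences of particles. Suppose that $\{g<1\}$ has gain $a\nu$, and that $|\nabla g|\le b\nu^{1/3}$ almost everywhere on $\{0<g<1\}$. Then
\[
P(g\le0)\le\eps_\nu\,P(g<1),
\]
with constants depending only on $a$ and $b$.
\end{lemma}

\pf Let $n$ be the integer part of $\sqrt a\,\nu^{1/6}/b$. For $0\le k<n$, put $f=\min\{1,(k+1-ng)_+\}$. Its gradient is bounded by $nb\nu^{1/3}$. The coincidence set has codimension two, so $f$ extends to a Lipschitz function. By (\ref{gain}),
\[
a\nu\,P\Big(g\le\frac kn\Big)\le\frac12n^2b^2\nu^{2/3}P\Big(g<\frac{k+1}n\Big)\le\frac{a\nu}2\,P\Big(g<\frac{k+1}n\Big).
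\]
Iteration gives $P(g\le0)\le2^{-n}P(g<1)$, which also holds if $n=0$. \eop

We shall usually take $g$ to be the maximum of a few functions. It is then enough to bound the gradient of each on the part of $\{g<1\}$ where that function is positive.

Sets with a large gain are found by moving a single particle. Relocating one point is a standard way of proving separation and covering properties of classical Riesz minimizers \cite{KS,HSV}. The next lemma is a quantum counterpart. We abbreviate $W_i=W(x_i)$.

\begin{lemma}\label{lem:moves}
(a) If translating particle $i$ by a fixed vector $s$ lowers $V$ by at least $a$ throughout $\Omega$, then $\Omega$ has gain $a$.

(b) There is a constant $J$ such that, for admissible $\nu$, $a>0$ and $i\ne j$, the set
\[
\{u_i\le\nu,\ \ W_j+u_j-W_i\ge J\nu+a\}
\]
has gain $a$.
\end{lemma}

\pf (a) Let $\Phi$ be $f\Psi$ translated by $s$ in the variable $x_i$. The norm and the kinetic energy are unchanged, so $E\langle f^2\rangle\le\mathcal E[\Phi]\le\mathcal E[f\Psi]-a\langle f^2\rangle$. Now use (\ref{ims}).

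(b) We move particle $j$ next to particle $i$. Let $\chi(s)$ be smooth, real, radial and normalized, supported in $\ell/4\le|s|\le\ell/2$, with $\|\nabla\chi\|^2=C_\chi\ell^{-2}$. For each $y\in\mathbb R^2$ define
\[
\Phi_y(X)=(f\Psi)\big|_{x_j=y}\;\chi(x_j-x_i).
\]
We integrate the inequality $\mathcal E[\Phi_y]\ge E\|\Phi_y\|^2$ over $y$. The integrated squared norm is $\langle f^2\rangle$. The integrated kinetic energy is that of $f\Psi$, less the nonnegative contribution of $x_j$, plus $\|\nabla\chi\|^2\langle f^2\rangle$. There is no cross term, because $\int\chi\nabla\chi=0$.

In the potential energy, $W_j+u_j$ is replaced by the energy of a particle at $x_i+s$, averaged with weight $\chi(s)^2$. Its trap energy is at most $W_i+\Gamma\ell^2/4$, as $\chi$ is radial. Its interaction with particle $i$ is at most $64\nu$. Its interaction with the rest is at most $8\nu$, since $|x_i+s-x_l|\ge r_{il}/2$. By (\ref{adm}), $\Gamma\ell^2\le\Theta\nu$ and $\ell^{-2}\le\nu$. With $J=72+\Theta/4+C_\chi$ we obtain $E\langle f^2\rangle\le\mathcal E[f\Psi]-a\langle f^2\rangle$, as in (a). \eop

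\section{Structure}\label{sec:structure}

The first structural property of the ground state is that forces nearly balance. The auxiliary function $h$ below allows further conditions to be imposed on the configuration. One may also take $h=0$.

\begin{lemma}\label{lem:force}
Let $0<\delta\le1$, let $\nu$ be admissible, and let $h(X)$ be locally Lipschitz away from coincidences, with $|\nabla h|\le b\nu^{1/3}$ on $\{0<h<1\}$. Then
\[
P\big(u_i\le\nu,\ |\nabla_iV|\ge\delta\nu^{4/3},\ h\le0\big)\le\eps_\nu\,P(u_i<2\nu,\ h<1),
\]
with constants that also depend on $\delta$ and $b$.
\end{lemma}

\pf For one of the four unit vectors $e$ along the axes, $e\cdot\nabla_iV\ge\delta\nu^{4/3}/2$. For each such $e$, take
\[
g=\max\Big\{\frac{u_i}\nu-1,\ \ 2-\frac{4\,e\cdot\nabla_iV}{\delta\nu^{4/3}},\ \ h\Big\}.
\]
The gradient condition follows from (\ref{deriv}) and (\ref{adm}). On $\{g<1\}$ we have $u_i<2\nu$ and $e\cdot\nabla_iV>\delta\nu^{4/3}/4$. A displacement of $x_i$ by at most $\ell/4$ reduces no distance by more than a factor of two. The second derivative of $V$ along it is thus at most $C_1\nu^{5/3}$, with $C_1\ge1$. Translating $x_i$ by $-\delta\ell e/(4C_1)$ then lowers $V$ by at least $\delta^2\nu/(32C_1)$. Lemmas \ref{lem:moves}(a) and \ref{lem:agmon} give the claim. \eop

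We call particle $i$ {\it steep} at scale $\nu$ if $u_i\le\nu$ and $|\nabla W(x_i)|\ge4\nu^{4/3}$. Its neighbors are then too far away to support it against the trap. Indeed $|\nabla_iV|\ge\nu^{4/3}$ by (\ref{deriv}), and Lemma \ref{lem:force} applies with $\delta=1$.

Next, we count the particles in dilute surroundings,
\[
n_\nu=\#\{i:u_i\le\nu\}.
\]
Their number turns out to be limited by the trap alone, regardless of $N$.

\begin{lemma}\label{lem:count}
For admissible $\nu$, $\ \langle n_\nu^2\rangle^{1/2}\le C\nu^{5/3}/\Gamma$.
\end{lemma}

\pf The quantity $n_\nu^2$ counts ordered pairs $(i,j)$, including $i=j$, with $u_i,u_j\le\nu$. Put $D_1=2J+1$, and divide the pairs into three classes.

(i) One member, say $i$, is steep. By Lemma \ref{lem:force} with $h=u_j/\nu-1$, this has probability at most $\eps_\nu P(u_i<2\nu,\,u_j<2\nu)$.

(ii) Neither member is steep, and $|W_j-W_i|\ge2D_1\nu$, say with $W_j>W_i$. Take
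\[
g=\max\Big\{\frac{u_i}\nu-1,\ \frac{u_j}\nu-1,\ \frac{|\nabla W(x_i)|}{4\nu^{4/3}}-1,\ \frac{|\nabla W(x_j)|}{4\nu^{4/3}}-1,\ 2-\frac{W_j-W_i}{D_1\nu}\Big\}.
\]
On $\{g<1\}$ both trap forces are below $8\nu^{4/3}$, so $|\nabla g|\le C\nu^{1/3}$. On the same set $u_i<2\nu$ and $W_j-W_i>2J\nu+\nu$, so it has gain $\nu$ by Lemma \ref{lem:moves}(b) at scale $2\nu$. Lemma \ref{lem:agmon} gives the same probability bound as in (i).

(iii) Neither member is steep, and $|W_j-W_i|<2D_1\nu$. For given $i$, the disks of radius $\ell/2$ around these $x_j$ are disjoint. They lie in the region where $|W-W_i|\le(2D_1+2+\Theta/4)\nu$, whose area is at most $C\nu/\Gamma$. There are thus at most $M_\nu=C_2\nu^{5/3}/\Gamma$ such $j$.

Summing over pairs, $\langle n_\nu^2\rangle\le M_\nu\langle n_\nu\rangle+\eps_\nu\langle n_{2\nu}^2\rangle$. Since $2M_\nu\langle n_\nu\rangle\le M_\nu^2+\langle n_\nu^2\rangle$, there is a constant $\nu_1\ge1$ such that
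\[
\langle n_\nu^2\rangle\le M_\nu^2+\tfrac1{32}\langle n_{2\nu}^2\rangle\qquad(\nu\ge\nu_1).
\]
We iterate, using $M_{2\nu}^2<16M_\nu^2$ and $n_{2^k\nu}\le N$, and find $\langle n_\nu^2\rangle\le2M_\nu^2$. For $\nu<\nu_1$, use $n_\nu\le n_{\nu_1\nu}$. \eop

It is convenient to write $Z=\min\{N,1/\Gamma\}$. For admissible $\nu$, Lemma \ref{lem:count} and $n_\nu\le N$ give
\begin{equation}\label{Z}
\langle n_\nu\rangle\le CZ\nu^{5/3}.
\end{equation}

We now show that nearly every particle in dense surroundings has a close neighbor in equilibrium. Given $K\ge1$ and $0<\kappa\le1$, we call particle $i$ {\it anchored} if there is another particle $j$ with
\begin{equation}\label{anchor}
r_{ij}\le Ku_i^{-1/3},\qquad u_j\le Ku_i,\qquad |\nabla_jV|\le\kappa\,u_i^{4/3}.
\end{equation}

\begin{lemma}\label{lem:anchor}
There is a constant $K>1$ such that, for every $\kappa\in(0,1]$ and admissible $\nu$,
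\[
\big\langle\#\{i:u_i>\nu,\ i\ \text{not anchored}\}\big\rangle\le Z\eps_\nu,
\]
where the constants in $\eps_\nu$ also depend on $\kappa$.
\end{lemma}

\pf It suffices to show that, for admissible $\nu$,
\begin{equation}\label{onescale}
P(\nu/2<u_i\le\nu,\ i\ \text{not anchored})\le\eps_\nu P(u_i<2\nu).
\end{equation}
The lemma then follows by summing over $i$ and over the scales $2\nu,4\nu,\dots$, using (\ref{Z}) and (\ref{absorb}). Assume $\nu/2<u_i\le\nu$. We discard three events, each with probability bounded as in (\ref{onescale}).

The first is that $i$ is steep. This is covered by Lemma \ref{lem:force}.

The second is that $i$ is not steep, and that for some $j\ne i$ and some integer $k\ge0$
\begin{equation}\label{crowd}
r_{ij}\le2^k\ell,\qquad u_j\ge2B\,2^k\nu,\qquad\text{where } B=2J+17 .
\end{equation}
For given $j$ and $k$, take
\[
g=\max\Big\{\frac{u_i}\nu-1,\ \frac{|\nabla W(x_i)|}{4\nu^{4/3}}-1,\ \frac{r_{ij}}{2^k\ell}-1,\ 2-\frac{u_j}{B\,2^k\nu}\Big\}.
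\]
The last entry is positive only if $u_j<2B\,2^k\nu$, so $|\nabla g|\le C(2^k\nu)^{1/3}$ on $\{0<g<1\}$. On $\{g<1\}$, the convexity of $W$ gives $W_j-W_i\ge-|\nabla W(x_i)|\,r_{ij}\ge-16\cdot2^k\nu$. Hence $W_j+u_j-W_i\ge2J\nu+2^k\nu$, and the set has gain $2^k\nu$. Lemma \ref{lem:agmon}, at scale $2^k\nu$, bounds the probability by
\[
\eps_{2^k\nu}\,P(u_i<2\nu,\ r_{ij}<2^{k+1}\ell).
\]
If $u_i<2\nu$, at most $16\cdot8^k$ particles $j$ satisfy the last condition. The sum over $j$ and $k$ is therefore at most $\eps_\nu P(u_i<2\nu)$.

Suppose that neither event occurs. The particles with $2^{k-1}\ell<r_{ij}\le2^k\ell$ then have $u_j<2B\,2^k\nu$, so there are at most $C2^{8k/3}$ of them. Together they contribute at most $C2^{-k/3}\nu$ to $u_i$. Choose a constant $k_0\ge0$ such that the shells with $k>k_0$ contribute less than $\nu/2$ in total. As $u_i>\nu/2$, there is a particle $j$ with $r_{ij}\le2^{k_0}\ell$, and it has $u_j<2B\,2^{k_0}\nu$. It satisfies the first two conditions in (\ref{anchor}) with $K=4B\,2^{k_0}$, which does not depend on $\kappa$.

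The third event is that some $j\ne i$ has $r_{ij}\le K\ell$, $u_j\le K\nu$ and $|\nabla_jV|\ge\kappa(\nu/2)^{4/3}$. We apply Lemma \ref{lem:force} to particle $j$ at scale $K\nu$, with
\[
\delta=\kappa(2K)^{-4/3},\qquad h=\max\{u_i/\nu-1,\ r_{ij}/(K\ell)-1\}.
\]
At most $16K^3$ indices $j$ can have $h<1$, so the sum over $j$ is again at most $\eps_\nu P(u_i<2\nu)$. Outside the three events, particle $i$ is anchored. \eop

Finally, we determine how dense the surroundings of a particle must be, both at the center and anywhere in the cloud. Take $\Theta=1$, and define
\begin{equation}\label{nus}
\nu_c=\frac{\Lambda}{8J+4},\qquad \nu_e=\Big(\frac{\Gamma\Lambda}{32}\Big)^{3/8}.
\end{equation}
These are constant multiples of $r_*^{-3}=\Gamma^{3/5}N^{3/5}$ and $r_e^{-3}=\Gamma^{3/5}N^{9/40}$, respectively. There is thus a universal $N_*\ge18$ such that $\Gamma^{3/5}\le\nu_e\le\nu_c$ for $N\ge N_*$.

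\begin{lemma}\label{lem:core}
Let $N\ge N_*$.

(a) If $\nu_c\ge1$, then $\langle\#\{i:x_i\in S,\ u_i\le\nu_c\}\rangle\le Z\eps_{\nu_c}$.

(b) If $\nu_e\ge1$, then $\langle n_{\nu_e}\rangle\le Z\eps_{\nu_e}$.
\end{lemma}

\pf (a) In any configuration, the number of particles with both $W_j\le\Lambda$ and $u_j\le\Lambda$ is at most
\[
\big(1+2\Lambda^{5/6}\Gamma^{-1/2}\big)^2=\big(1+2\sqrt{N/18}\big)^2\le N/2 .
\]
At least $N/2$ particles therefore have $W_j>\Lambda$ or $u_j>\Lambda$. A particle with $x_i\in S$ and $u_i\le\nu_c$ is not among them. For $j\ne i$, let $q_j$ denote either $W_j$ or $u_j$, and take
\[
g=\max\Big\{\frac{u_i}{\nu_c}-1,\ \frac{8W_i}\Lambda-1,\ 2-\frac{2q_j}\Lambda\Big\}.
\]
Where $W\le\Lambda$, we have $|\nabla W|=2\sqrt{\Gamma W}\le2\Lambda^{4/3}$. Together with (\ref{deriv}), this gives $|\nabla g|\le C\nu_c^{1/3}$ on $\{0<g<1\}$. On $\{g<1\}$ we have $u_i<2\nu_c$ and $W_j+u_j-W_i>\Lambda/4=2J\nu_c+\nu_c$. Hence $P(g\le0)\le\eps_{\nu_c}$. Summing over $j$ and over the two choices of $q_j$,
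\[
\frac N2\,P(x_i\in S,\ u_i\le\nu_c)\le2N\eps_{\nu_c}.
\]
The required average is at most $N\eps_{\nu_c}$. Since $N=18\Lambda^{5/3}/\Gamma$, it is also at most $\eps_{\nu_c}/\Gamma$.

(b) A particle with $u_i\le\nu_e$ that is not steep at this scale has $W_i<4\nu_e^{8/3}/\Gamma=\Lambda/8$. It is therefore counted in (a). By Lemma \ref{lem:force} and (\ref{Z}), the mean number of steep particles is at most $\eps_{\nu_e}\langle n_{2\nu_e}\rangle\le Z\eps_{\nu_e}$. \eop

\section{Condensation}\label{sec:bec}

The density matrix compares two configurations, $(x,Y)$ and $(y,Y)$, that differ in the position of one particle. We show that they cannot both be typical unless $x$ and $y$ are close. The reason is that the force exerted by a dipole determines its position: the map $F(w)=w/|w|^5$ is injective.

With $K$ from Lemma \ref{lem:anchor}, we now fix
\begin{equation}\label{kappa}
\kappa=\inf\Big\{\frac{|F(a)-F(b)|}{1+|b|^{-4}}:\ 1\le|a|\le K,\ |a-b|\ge1,\ b\ne0\Big\}.
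\end{equation}
The ratio is continuous and positive. Uniformly in $a$, it tends to $1$ as $b\to0$ and to $|a|^{-4}\ge K^{-4}$ as $b\to\infty$. By compactness, $0<\kappa\le1$. We write $u(x;Y)=\sum_{z\in Y}|x-z|^{-3}$.

\begin{lemma}\label{lem:hole}
For each point $x$ and each admissible $\lambda$ there is a set $A_\lambda(x)$ of $N$-particle configurations, invariant under permutations, with $P(A_\lambda(x))\le\eps_\lambda$ and the following property. If the particle at $x$ is anchored in $(x,Y)$, if $u(x;Y)\ge\lambda$, and if $|y-x|\ge u(x;Y)^{-1/3}$, then $(y,Y)\in A_\lambda(x)$.
\end{lemma}

\pf Let $u=u(x;Y)$, and let $z\in Y$ be the neighbor in (\ref{anchor}). Then $u^{-1/3}\le|x-z|\le Ku^{-1/3}$. Moving the particle from $x$ to $y$ changes $\nabla_zV$ by $3F(y-z)-3F(x-z)$. By (\ref{kappa}) and scaling, this change has magnitude at least $3\kappa(u^{4/3}+|y-z|^{-4})$. In the configuration $(y,Y)$ we therefore have
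\[
|\nabla_zV|\ge2\kappa\big(u^{4/3}+|y-z|^{-4}\big),\qquad u_z\le Ku+|y-z|^{-3}.
\]
It follows that $|\nabla_zV|\ge\delta_0(\lambda+u_z)^{4/3}$, with $\delta_0=\kappa(K+1)^{-4/3}$. Accordingly, we define $A_\lambda(x)$ as the set of configurations in which some particle $l$ has
\[
|x_l-x|\le K\lambda^{-1/3},\qquad|\nabla_lV|\ge\delta_0(\lambda+u_l)^{4/3}.
\]

To bound its probability, let $k\ge1$ be such that $2^{k-1}\lambda\le\lambda+u_l<2^k\lambda$. Apply Lemma \ref{lem:force} to particle $l$ at scale $2^k\lambda$, with $\delta=2^{-4/3}\delta_0$ and $h=|x_l-x|\lambda^{1/3}/K-1$. At most $C2^{2k/3}$ particles can have both $u_l<2^{k+1}\lambda$ and $h<1$. Hence $P(A_\lambda(x))\le\sum_kC2^{2k/3}\eps_{2^k\lambda}\le\eps_\lambda$. \eop

For a measurable region $T$ of the plane, let $N_0(T)$ be the largest occupation of a normalized orbital supported in $T$. Thus $N_0(\mathbb R^2)=N_0$. The operator inequality $\gamma\ge N_0|\phi_0\rangle\langle\phi_0|$ gives
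\begin{equation}\label{local}
\int_T\rho_c(x)\,dx\le N_0(T).
\end{equation}

\begin{proposition}\label{prop}
Let $\nu$ be admissible, and let $d=\langle\#\{i:x_i\in T,\ u_i\le\nu\}\rangle$. Then
\begin{align}
N_0(T)^{1/2}&\le(1+N\eps_\nu)^{1/2}+(d+N\eps_\nu)^{1/2},\label{p0}\\
N_0(T)&\le C\,(1+d+\eps_\nu/\Gamma).\label{p2}
\end{align}
\end{proposition}

\pf Let $\phi$ be normalized and supported in $T$. Its occupation is
\[
\langle\phi|\gamma|\phi\rangle=N\int dY\,\Big|\int dx\,\phi^*(x)\Psi(x,Y)\Big|^2 .
\]
Let $G(Y)$ be the set of points $x$ such that $u(x;Y)>\nu$ and the particle at $x$ is anchored in $(x,Y)$. Denote by $I$ and $I'$ the above expression with the inner integral restricted to $G(Y)$ and to its complement, respectively. By the triangle inequality,
\begin{equation}\label{triangle}
\langle\phi|\gamma|\phi\rangle^{1/2}\le I^{1/2}+I'^{\,1/2}.
\end{equation}
The Cauchy-Schwarz inequality and Lemma \ref{lem:anchor} give
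\begin{equation}\label{Iprime}
I'\le N\int dY\int_{T\setminus G(Y)}dx\,\Psi(x,Y)^2\le d+Z\eps_\nu .
\end{equation}

For $I$ we use the Cauchy-Schwarz inequality with the weight $u(x;Y)^p$, where $p=0$ or $p=2$. An unweighted step of this kind, with the empty lattice sites in the role of $G(Y)$, appears in Ref.~\cite{Tennie}. We obtain
\[
I\le N\int dY\int_{G(Y)}dx\,|\phi(x)|^2u(x;Y)^p\int_{G(Y)}dy\,\frac{\Psi(y,Y)^2}{u(y;Y)^p}
=\int dx\,|\phi(x)|^2Q(x),
\]
where, by the symmetry of $\Psi$,
\begin{equation}\label{Q}
Q(x)=\Big\langle\sum_{j:\ x,\,x_j\in G(X_j)}\Big(\frac{u(x;X_j)}{u_j}\Big)^p\Big\rangle .
\end{equation}
Here $X_j$ is the configuration $X$ with particle $j$ removed. We divide the terms of (\ref{Q}) into two groups.

Suppose first that $|x_j-x|<u(x;X_j)^{-1/3}$. Every other particle is at least $u(x;X_j)^{-1/3}$ away from $x$, so $j$ is the unique particle nearest to $x$. There is thus {\it at most one} such term. For it, $r_{jl}\le2|x-x_l|$ for all $l\ne j$, whence $u_j\ge u(x;X_j)/8$. This group contributes at most $8^p$ to $Q(x)$.

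For any other term, choose $k\ge0$ with $\lambda_k<u(x;X_j)\le2\lambda_k$, where $\lambda_k=2^k\nu$. Lemma \ref{lem:hole} shows that $X\in A_{\lambda_k}(x)$, and this event does not depend on $j$. Therefore
\begin{equation}\label{Qbound}
Q(x)\le8^p+\sum_{k\ge0}(2\lambda_k)^p\,\big\langle\mathbf 1_{A_{\lambda_k}(x)}\,U_p\big\rangle,\qquad U_p=\sum_{j:\,u_j>\nu}u_j^{-p}.
\end{equation}
For $p=0$ we have $U_0\le N$, and so $Q(x)\le1+N\eps_\nu$. For $p=2$, Lemma \ref{lem:count} gives
\[
\langle U_2^2\rangle^{1/2}\le\sum_{k\ge0}\lambda_k^{-2}\,\langle n_{2\lambda_k}^2\rangle^{1/2}\le\frac C\Gamma\sum_{k\ge0}\lambda_k^{-1/3}\le\frac C\Gamma .
\]
Applying the Cauchy-Schwarz inequality to each average in (\ref{Qbound}), and then (\ref{absorb}), we get $Q(x)\le64+\eps_\nu/\Gamma$. Both bounds are uniform in $x$. Combined with (\ref{triangle}) and (\ref{Iprime}), they give (\ref{p0}) and (\ref{p2}). \eop

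\section{Ground state phase diagram}\label{sec:phase}

We can now state the main result, in terms of the lengths (\ref{lengths}) and the central disk (\ref{core}).

\begin{theorem}\label{thm}
There are universal constants $C,c>0$ such that, for every $N\ge1$ and $\Gamma>0$, the ground state of (\ref{H}) satisfies
\begin{align}
\frac{N_0}N&\le\frac1N+C\,e^{-c/\sqrt{r_e}},\label{main1}\\
\frac{N_0}N&\le\frac CN+C\,r_*^5\,e^{-c/\sqrt{r_e}},\label{main2}\\
\frac1N\int_S\rho_c(x)\,dx&\le\frac1N+C\,e^{-c/\sqrt{r_*}}.\label{main3}
\end{align}
\end{theorem}

As $r_e^{-1/2}=\Gamma^{1/10}N^{3/80}$ and $Nr_*^5=1/\Gamma$, the first two bounds imply (\ref{intro}).
\medskip

\pf Note that $\nu_e^{1/6}$ and $\nu_c^{1/6}$ are constant multiples of $r_e^{-1/2}$ and $r_*^{-1/2}$. Note also that, if $d\le N\eps_\nu$, squaring (\ref{p0}) gives
\begin{equation}\label{squared}
N_0(T)\le1+C\big(N\eps_\nu+\sqrt{N\eps_\nu}\big)\le1+N\eps_\nu .
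\end{equation}

We begin with (\ref{main2}). Take $T=\mathbb R^2$ and $\nu=\max\{1,\Gamma^{3/5}\}$ in (\ref{p2}). By Lemma \ref{lem:count}, $d\le C(1+1/\Gamma)$, and therefore $N_0\le C(1+1/\Gamma)$. This proves (\ref{main2}) when $\nu_e<1$, since the exponential is then bounded below. For $N<N_*$ the bound is trivial. In the remaining case, take $\nu=\nu_e$ in (\ref{p2}) and use Lemma \ref{lem:core}(b).

Next, consider (\ref{main1}). It is trivial for $N=1$, and whenever $r_e^{-1}$ is below a fixed constant, because $N_0\le N$. For $N\ge N_*$ and $\nu_e\ge1$, it follows from Lemma \ref{lem:core}(b) and (\ref{squared}).

There remains the case $2\le N<N_*$ with $\Gamma$ large. A fixed trial function that vanishes near coincidences, rescaled to the length $\Gamma^{-1/5}$, shows that $E\le C_3\Gamma^{3/5}$ for $\Gamma\ge1$. Choose a constant $\theta\in(0,1)$ with $\theta^{-2/3}/16\ge C_3+1$, and put $\nu=\theta\Gamma^{3/5}$. For large $\Gamma$ this scale is admissible with $\Theta=\theta^{-5/3}$.

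If some $u_i\le\nu$, then two particles are at least $\ell$ apart, so that $|x_l|\ge\ell/2$ for some $l$. Take $g=2-4|x_l|/\ell$. On $\{g<1\}$ we have $V>\Gamma\ell^2/16\ge E+\nu$, so this set has gain $\nu$. Lemma \ref{lem:agmon} gives $\langle n_\nu\rangle\le N^2\eps_\nu\le\eps_\nu$. Now (\ref{squared}) yields (\ref{main1}), because $\nu^{1/6}\ge c\,r_e^{-1/2}$ for $N<N_*$.

Finally, by (\ref{local}), it is enough to prove (\ref{main3}) with $N_0(S)$ in place of the integral. This is trivial if $\nu_c<1$. For $N<N_*$ it follows from (\ref{main1}), as $r_e$ and $r_*$ are then comparable. Otherwise, use Lemma \ref{lem:core}(a) and (\ref{squared}), with $T=S$ and $\nu=\nu_c$. \eop

The theorem can be expressed through the actual inter-particle distance $r_s=\bar\rho^{-1/2}$, where $\bar\rho$ is the mean density in $S$. The area of $S$ is $(\pi/8)18^{-3/5}Nr_*^2>Nr_*^2/16$, and $S$ contains at most $N$ particles. Hence $r_*\le4r_s$. All three bounds therefore hold, with different constants, if $r_*$ is replaced by $r_s$ and $r_e$ by $N^{1/8}r_s$. We now describe their content in three limits.

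{\it Compression at fixed $N$.} This is the procedure followed in Ref.~\cite{Jain}, and $N_0/N-1/N$ is the quantity plotted there. By (\ref{main1}), any positive excess is exponentially small in $\Gamma^{1/10}$. The statement is uniform in the particle number. For $\Gamma\ge1$ we have $N\le r_e^{-40/3}$, and the prefactor $N$ can be absorbed in the exponential, giving
\begin{equation}\label{uniform}
\sup_{N\ge1}N_0\le1+C\,e^{-c\,\Gamma^{1/10}}\qquad(\Gamma\ge1).
\end{equation}
The leading term cannot be lowered, as $N_0=1$ for $N=1$.

{\it Loading a fixed trap.} For every $\Gamma>0$, Eq.~(\ref{main1}) gives
\begin{equation}\label{pauli}
\limsup_{N\to\infty}N_0\le1 .
\end{equation}
The occupation numbers thus obey asymptotically the same bound as those of fermions. This is much stronger than a vanishing condensate fraction. For comparison, trapped impenetrable bosons in one dimension have $N_0\propto\sqrt N$ \cite{Forrester}.

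In a weak trap, (\ref{pauli}) is approached only after a large condensate has come and gone. To see this, rescale lengths by $\Gamma^{-1/4}$, which turns (\ref{H}) into a multiple of a fixed oscillator Hamiltonian plus $\Gamma^{1/4}\sum r_{ij}^{-3}$. In two dimensions, smooth functions vanishing near coincidences are dense in the oscillator form domain. At fixed $N$, the rescaled energy thus tends to that of the ideal gas as $\Gamma\to0$. The interaction is nonnegative and the oscillator has a gap, so $N_0\to N$. For small $\Gamma$, therefore, $N_0$ first rises to large values as particles are added. It never exceeds $C/\Gamma$, and by (\ref{main1}) it is at most $1+o(1)$ once $N\gg\Gamma^{-8/3}|\ln\Gamma|^{80/3}$.

{\it Thermodynamic limit.} Let $N\to\infty$ and $\Gamma\to0$ with $r_*$ fixed. Then $r_e\to\infty$, and (\ref{main1}) gives no information. The other two bounds become
\begin{equation}\label{thermo}
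\limsup\frac{N_0}N\le C\,r_*^5,\qquad
\limsup\frac1N\int_S\rho_c(x)\,dx\le C\,e^{-c/\sqrt{r_*}} .
\end{equation}
The power $r_*^5$ arises from Lemma \ref{lem:count}, which bounds the number of particles in dilute surroundings. If the condensate fraction is much larger than the second bound, nearly all of the condensate lies outside the central disk.

\section{Discussion and Conclusion}\label{sec:concl}

We have proved that the ground state of harmonically trapped dipolar bosons in two dimensions loses its condensate at high density, with bounds valid for every $N$ and $\Gamma$. This establishes the asymptotic behavior indicated by the simulations of Ref.~\cite{Jain}, and extends it to arbitrarily large systems. The proof uses only local force balance, so it is indifferent to the shells, dislocations and grain boundaries that the true ground state may contain.

Two different lengths enter the result. The central spacing $r_*$ controls the condensate near the center, whereas the bound that removes it altogether involves the edge spacing $r_e=N^{1/8}r_*$. For $20\le N\le200$, the factor $N^{1/8}$ lies between $1.4$ and $2$, so the two would be hard to tell apart in existing data. In larger clouds, the theorem leaves room for a condensate of up to order $1/\Gamma$ particles around a frozen core.

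In the fluid regime, Ref.~\cite{Jain} found no depletion of the condensate at the center, unlike what is seen for hard-core bosons \cite{DuBois}, and suggested that the range of the dipolar interaction is responsible. Equation (\ref{main3}) shows that the long range does not protect the central condensate at sufficiently high density.

Several questions remain open. We have not evaluated the constants, and the theorem does not locate the freezing transition. We have no matching lower bounds on $N_0$, so the optimality of the power $r_*^5$ and of the exponents is not established. In particular, we have not proved that a condensed rim exists in the thermodynamic limit. Nor do we prove crystalline order, or bound the superfluid fraction. The latter calls for a treatment at finite temperature, since the rotation of any finite cluster in a circular trap freezes out as $T\to0$, whether or not it is solid (see also Ref.~\cite{Boninsegni}).

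\end{document}
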